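\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\LL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Large moduli and variable residues]{Primes in arithmetic progressions to large moduli,\\ with large and variable residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the primes have level of distribution beyond $1/2$, with triply well-factorable weights, for residues as large as $x^{2-\eps}$. The same holds, for residues up to $x$, if the modulus contains an arbitrary factor $d\le x^{1/4-\eps}$ carrying an arbitrary residue class. In both cases the supremum over residues is inside the sum over $d$. The levels are explicit, and reach $17/30$ for triply well-factorable weights and $5/9$ for well-factorable weights. We deduce upper bounds for twin primes in progressions, and for Goldbach representations with a small prime. The proof uses no automorphic forms. It replaces the Deshouillers--Iwaniec estimates by a bound for all moments of divisor sums along progressions, obtained from Young's large sieve for rationals.
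\end{abstract}

\maketitle

\section{Introduction}

For even $a\ne0$ and $(b,d)=1$, let $\pi_a(x;d,b)$ count the primes $p\le x$ such that $p\equiv b\Mod d$ and $|p-a|$ is prime. For $a=-2$ this counts twin primes in a progression. For $a\ge x$ it counts Goldbach representations of $a$ with one prime at most $x$. Sieve bounds for these quantities are measured against
\[
\Pi_a(x):=\frac{2x}{(\log x)^2}\prod_{p>2}\frac{1-2/p}{(1-1/p)^2}\prod_{2<p\mid a}\frac{1-1/p}{1-2/p}.
\]

\begin{theorem}\label{thm:pairs}
Let $\alpha\ge1$, $\delta\ge0$ with $\alpha+2\delta<7/6$, and let $A,\eps>0$. All but $O(x^\delta/(\log x)^A)$ moduli $d\le x^\delta$ satisfy
\[
\pi_a(x;d,b)\ \le\ \Big(\frac{18}{8-3\alpha-15\delta}+\eps\Big)\frac{\Pi_{ad}(x)}{\varphi(d)}
\]
for every $b$ coprime to $d$ and every even $a$ with $0<|a|\le x^\alpha$.
\end{theorem}

The Bombieri--Vinogradov theorem gives the constant $4/(1-2\delta)$, which is larger throughout this range. For $d=1$ and $|a|\le x$, the methods of Lichtman \cite{L} give better constants. The point of Theorem \ref{thm:pairs} is to allow $d$ and $|a|/x$ to be powers of $x$.

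\subsection{Primes in arithmetic progressions to large moduli}
For $\vt<1/2$, Bombieri and Vinogradov proved
\begin{equation}\label{eq:BV}
\sum_{q\le x^\vt}\sup_{(a,q)=1}\Big|\pi(x;q,a)-\frac{\pi(x)}{\varphi(q)}\Big|\ll_A\frac{x}{(\log x)^A}.
\end{equation}
The largest known levels with this saving drop the supremum, and replace the absolute values by weights of the following kind.

\begin{definition}
A sequence $\lambda_q$ is \textbf{well-factorable of level $Q$} if, whenever $Q=Q_1Q_2$ with $Q_i\ge1$, it is a Dirichlet convolution of two $1$-bounded sequences supported on $[1,Q_1]$ and $[1,Q_2]$. It is \textbf{triply well-factorable of level $Q$} if the analogous statement holds whenever $Q=Q_1Q_2Q_3$.
\end{definition}

For a fixed residue, Bombieri--Friedlander--Iwaniec \cite{BFI} obtained level $4/7$ with well-factorable weights. With triply well-factorable weights, Maynard \cite{M2} obtained $3/5$, Lichtman \cite{L} $66/107$, and Pascadi \cite{P} $5/8$.

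These results rest on the spectral theory of Kloosterman sums, which is sensitive to the residue. Building on Assing--Blomer--Li \cite{ABL}, Lichtman \cite{L} reached $|a|<x^{1+\eps}$, at level $153/256$. Zheng \cite{Zheng} allowed a second, fixed, residue modulo a factor $d\le x^{7/36}$, for $|a|\le(\log x)^{O(1)}$. The method of Zhang \cite{Zhang,Poly} allows any residue, but for smooth moduli, where Stadlmann \cite{St} reached level $21/40$. Maynard \cite{M3} retained the supremum slightly beyond $1/2$, for moduli with suitably sized factors.

We study an estimate that combines features of \eqref{eq:BV} and of its factorable variants. For $(q,ad)=(b,d)=1$, put
\[
E(x;q,a;d,b):=\#\{p\le x:\ p\equiv a\Mod q,\ p\equiv b\Mod d\}-\frac{\pi(x)}{\varphi(qd)}.
\]
Given $\alpha\ge1$, $\delta\ge0$ and weights $\lambda_q$ of level $x^{\vt-\delta}$, so that $qd\le x^\vt$, we seek the bound
\begin{equation}\label{eq:main}
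\sum_{d\le x^\delta}\ \sup_{(b,d)=1}\ \sup_{0<|a|\le x^\alpha}\Big|\sum_{(q,ad)=1}\lambda_q\,E(x;q,a;d,b)\Big|\ \ll_{A,\alpha,\delta,\vt}\ \frac{x}{(\log x)^A}
\end{equation}
for every $A>0$. The cost of this uniformity is measured by the single parameter
\[
\kappa:=\alpha-1+2\delta .
\]

\begin{corollary}\label{cor:main}
If $\delta<1/4$ and $\alpha+2\delta<2$, then \eqref{eq:main} holds for triply well-factorable weights with some $\vt=\vt(\alpha,\delta)>1/2$. If $\kappa\le1/9$, it holds with every $\vt<(17-3\kappa)/30$.
\end{corollary}

Thus the square-root barrier is broken for all residues up to $x^{2-\eps}$. It is also broken when nearly half of the modulus is unfactorable and has an arbitrary residue class. Both statements follow from our main result.

\begin{theorem}\label{thm:main}
Let $\alpha\ge1$, $\delta\ge0$ and $\vt>1/2$. Then \eqref{eq:main} holds in the following cases.
\begin{enumerate}
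\item[(i)] $\lambda_q$ is well-factorable of level $x^{\vt-\delta}$, and $\vt<(5-3\kappa)/9$.
\item[(ii)] $\lambda_q$ is triply well-factorable of level $x^{\vt-\delta}$, and for some integer $\ell\ge2$ the number $\sigma=(\kappa+\ell(2\vt-1))/(\ell-1)$ satisfies
\begin{equation}\label{eq:conds}
\sigma+2\vt-1<\frac1\ell,\qquad \vt-\sigma>\max\Big(\frac13,\,2\delta\Big),\qquad \delta+\frac{3\vt}2<1.
\end{equation}
\end{enumerate}
\end{theorem}

The table shows the resulting levels $\vt$ for $\alpha=1$, rounded down. The last row uses $\ell=3,3,4,4,7$. The first row has neither supremum in \eqref{eq:main}.
\begin{center}
\begin{tabular}{l|ccccc}
$\delta$&$0$&$1/20$&$1/10$&$1/6$&$1/5$\\\hline
Zheng \cite{Zheng}, well-factorable&0.538&0.518&0.511&0.503&---\\
Theorem \ref{thm:main}(i), well-factorable&0.555&0.522&---&---&---\\
Theorem \ref{thm:main}(ii), triply well-factorable&0.566&0.556&0.539&0.529&0.517
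\end{tabular}
\end{center}

These results fall short of extending \eqref{eq:BV} itself beyond $1/2$, and they do not improve the level $5/8$ for a fixed residue. What is new is the uniformity and the method.

\subsection{Divisor sums along progressions}
Given coefficients $\gamma_s$ for $s\le S$, an integer $F\ge1$, and coprime integers $U$ and $C\ge1$, define
\begin{equation}\label{eq:Z}
f(U,C):=\sum_{\substack{s\le S\\(s,C)=1}}\gamma_s\Big(\1_{s\mid U}-\frac1s\Big),\qquad Z(U,C):=\frac1F\sum_{j=1}^Ff(U+jC,C).
\end{equation}
So $Z$ is the bias of a truncated divisor sum along a progression of length $F$. We need the case $S>F$, in which no cancellation is available from an individual divisor. Let $\mathcal W(X,Y)$ be the set of coprime pairs $(U,C)$ with $0<|U|\le X$ and $1\le C\le Y$.

\begin{theorem}\label{thm:moment}
Let $\ell,F\ge1$ be integers, let $S,X,Y\ge1$, and let $|\gamma_s|\le1$. Then
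\[
\sum_{(U,C)\in\mathcal W(X,Y)}|Z(U,C)|^{2\ell}\ \ll_{\ell,\eps}\ \frac{(XY+S^{2\ell})^{1+\eps}}{F^\ell}.
\]
\end{theorem}

The proof combines Young's large sieve for rationals \cite{Y} with an inequality from the work of Montgomery and Vaughan on reduced residues \cite{MV}. Theorem \ref{thm:moment} takes the place of \cite[Theorem 12]{DI} in the dispersion method. It involves no residue class, and this is the source of our uniformity.

\section{Outline of the proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Heath-Brown's identity reduces matters to bilinear sums over $m\sim M$ and $n\sim N$. As in Fouvry--Iwaniec \cite{FI}, \cite{BFI} and \cite{M2}, we write the modulus as $dq\cdot t\cdot s$ with $dq$ just below $N$, and apply Cauchy--Schwarz in $d,q,m$. This leads to the conditions
\[
qts\mid mn_1-a,\qquad qr\mid mn_2-a,\qquad mn_1\equiv mn_2\equiv b\Mod d.
\]
At this point those works apply Poisson summation. Instead we fix every variable except $m$ and $s$. Then $u=(mn_1-a)/qt$ runs over a progression of length $F\approx S/x^{2\vt-1}$ and difference $dn_1r$, and the sum over $s\mid u$ is a divisor sum along it.

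The pairs $(u,dn_1r)$ that arise are essentially distinct. There are about $x$ of them, and they lie in a box of area $x^{1+\kappa}S$. By Theorem \ref{thm:moment}, almost all of them are unbiased once $x^{1+\kappa}S+S^{2\ell}$ is less than $xF^\ell$. We never need to know how they are distributed in the box.

For $\ell=2$ and $\kappa=0$, this permits $x^{4\vt-2}<S<x^{3/2-2\vt}$. The conditions in \cite[\S2]{L} require $S<x^{(2-2\vt)/3}$, even under Selberg's eigenvalue conjecture. So part of our range lies beyond that spectral estimate.

\subsection*{Proof of Theorem \ref{thm:pairs}}
We insert Theorem \ref{thm:main}(i) into the linear sieve.

\subsection*{Proof of Theorem \ref{thm:moment}}
The power $Z^\ell$ is a combination of additive characters, with moduli at most $S^\ell$, evaluated at the rational number $U/C$. Young's inequality bounds its mean square in terms of its coefficients. These are handled as in \cite{MV}.

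\section*{Notation}
We write $\LL=\log x$ and $e(y)=e^{2\pi iy}$, and $n\sim N$ means $N<n\le2N$. Dyadic parameters are at least $1/2$. A starred sum is over reduced residues or primitive characters. The mean value of a periodic function $g$ on $\mathbb Z$ is $\langle g\rangle$. We use the bound $\tau(n)=x^{o(1)}$ for $0<|n|\le x^{O(1)}$ without comment.

A sequence is \emph{divisor-bounded} if it is $\ll(\tau(n)\LL)^{O(1)}$. A sequence $\beta_n$ on $n\sim N$ satisfies the \emph{Siegel--Walfisz condition} if
\begin{equation}\label{eq:SW}
\sum_{(n,k)=1}\beta_n\psi(n)\ll_{A,B}\tau(k)^{O(1)}N\LL^{-A}
\end{equation}
for all $A,B>0$, all $k\ge1$, and all primitive characters $\psi$ of conductor in $(1,\LL^B]$.

For each $d$ we fix $a_d,b_d$ with $0<|a_d|\le x^\alpha$ and $(b_d,d)=1$. All estimates are uniform in this choice. We put
\[
\Delta(n;q,d):=\1_{(q,\,a_dd)=1}\Big(\1_{n\equiv a_d\ (q)}\,\1_{n\equiv b_d\ (d)}-\frac{\1_{(n,qd)=1}}{\varphi(qd)}\Big).
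\]

\section{Level of distribution for primes}

Here we deduce Theorem \ref{thm:main} from two propositions. The first is proved in Sections \ref{sec:prelim} and \ref{sec:disp}.

\begin{proposition}[Type II estimate]\label{prop:II}
Fix $\ell\ge2$ and $\eps>0$, and let $x\LL^{-O(1)}\ll MN\ll x$. Let $\mathcal D$ be a set of integers $d\sim D$ with $(a_d-b_d,d)\sim G$. Suppose that
\begin{align}
DQ&\le x^{-\eps}N,\label{eq:c1}\\
x^\alpha D^{\ell+1}N^{\ell+1}Q^{\ell-1}T^{2\ell}S^{\ell+1}&\le G\,x^{\ell+1-\eps},\label{eq:c2}\\
G\,(DNQT^2S^3)^\ell&\le x^{\ell+1-\eps}.\label{eq:c3}
\end{align}
Let $\rho_t,\gamma_s$ be $1$-bounded, let $\xi_m,\beta_n$ be divisor-bounded, and let $\beta_n$ satisfy \eqref{eq:SW}. Then for every $A>0$,
\[
\sum_{d\in\mathcal D}\sum_{q\sim Q}\Big|\sum_{t\sim T}\sum_{s\sim S}\rho_t\gamma_s\sum_{m\sim M}\sum_{n\sim N}\xi_m\beta_n\,\Delta(mn;qts,d)\Big|\ll x\LL^{-A}.
\]
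\end{proposition}

\begin{proposition}[Divisor function in progressions]\label{prop:div}
Let $k,N_1,N_2\le x$, let $(c,k)=1$, and let $I_i\subset(N_i,2N_i]$ be intervals. Then
\[
\sum_{n_1\in I_1}\sum_{n_2\in I_2}\Big(\1_{n_1n_2\equiv c\ (k)}-\frac{\1_{(n_1n_2,k)=1}}{\varphi(k)}\Big)\ll x^{o(1)}\Big(k^{1/2}+\frac{N_1+N_2}k\Big).
\]
\end{proposition}
\begin{proof}
This is the classical argument of Selberg and Hooley. Complete both sums modulo $k$. The frequency $(0,0)$ matches the subtracted term, within the stated error. Frequencies with exactly one zero entry give Ramanujan sums, and contribute $x^{o(1)}(N_1+N_2)/k$. The others contribute $x^{o(1)}k^{1/2}$, by Weil's bound for Kloosterman sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:II}]
Choose $a_d,b_d$ attaining the suprema in \eqref{eq:main}, and put $h=2\vt-1$. Let $\eps_0>0$ be small in terms of the strict inequalities assumed. Set
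\[
(\nu_0,\nu_1)=(\tfrac16,\ \tfrac13+\eps_0)\ \text{ in case (i)},\qquad(\nu_0,\nu_1)=(\delta+\eps_0,\ \vt-\sigma-\eps_0)\ \text{ in case (ii)}.
\]
In both cases
\begin{equation}\label{eq:nu}
\nu_0>\delta,\qquad\nu_1>\max(\tfrac13,\,2\nu_0),\qquad\nu_0+\tfrac32\vt<1.
\end{equation}

By partial summation we may replace the primes by $\Lambda(n)\1_{n\le y}$ with $y\le x$. Heath-Brown's identity \cite{HB} states that, for $n\le x$,
\[
\Lambda(n)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{n=n_1\cdots n_jm_1\cdots m_j\\m_i\le x^{1/3}}}\mu(m_1)\cdots\mu(m_j)\log n_1.
\]
Split each variable into intervals of ratio $1+\LL^{-B}$. For large $B$, the boxes that cross $n=y$ or lie below $x\LL^{-B}$ are negligible, by Shiu's theorem \cite{Shiu}. This standard reduction is uniform in the residue classes; compare \cite[\S3]{Poly}. It remains to prove, for every $A$,
\begin{equation}\label{eq:piece}
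\sum_{d\le x^\delta}\Big|\sum_q\lambda_q\sum_n\Phi(n)\Delta(n;q,d)\Big|\ll x\LL^{-A}.
\end{equation}
Here $\Phi$ is a convolution of at most six factors, each being $1$, $\log$ or $\mu$ on one of the intervals, and the product of their sizes lies between $x\LL^{-O(1)}$ and $x$.

Suppose first that some subproduct has size $N=x^\nu$ with $\nu_0\le\nu\le\nu_1$. Its coefficients satisfy \eqref{eq:SW}, because the sum there factors and the longest factor has size $\gg x^{\nu_0/6}$. Split the sum over $d$ according to $(a_d-b_d,d)\sim G$, and write $G\asymp x^\omega$ with $0\le\omega\le\delta$. Take $\eps$ much smaller than $\eps_0$, and factor $\lambda$ at the levels
\[
Q_0=x^{\nu-\delta-2\eps},\qquad S_0=x^z,\qquad T_0=x^{\vt-\delta}/Q_0S_0,
\]
with $z$ chosen below. Put $d$ and the three factors in dyadic ranges. Then \eqref{eq:c1} holds. The left sides of \eqref{eq:c2} and \eqref{eq:c3} increase with $D,Q,T,S$, so we may check them at $(x^\delta,Q_0,T_0,S_0)$. They hold there provided
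\begin{equation}\label{eq:window}
\frac{\kappa-\omega+\ell h}{\ell-1}\ <\ z\ <\ \frac{1-\omega}\ell-h,
\end{equation}
with a margin independent of $\eps$.

In case (i), take $\ell=2$ and $z=\vt-\nu+2\eps$, so that $T_0=1$. Then \eqref{eq:window} holds for $3\vt-\frac32+\frac\omega2<\nu<2-3\vt-\kappa$. This interval contains $[\nu_0,\nu_1]$, since $3\vt<\frac53-\kappa$ and $\omega\le\kappa$.

In case (ii), take $z=\sigma-\omega/(\ell-1)+\eps_0$. Then $T_0\ge1$ because $\nu\le\nu_1$, and \eqref{eq:window} follows from the first inequality of \eqref{eq:conds}. In either case Proposition \ref{prop:II} gives \eqref{eq:piece}.

Now suppose there is no such subproduct. Since $\nu_1>2\nu_0$, the factors smaller than $x^{\nu_0}$ have product $M<x^{\nu_0}$. The other factors exceed $x^{\nu_1}$. As $\nu_1>1/3$, there are one or two of them, and their coefficients are $1$ or $\log$. The logarithm is removed by partial summation. If there is one, summing over it first bounds the left side of \eqref{eq:piece} by $Mx^{\vt+o(1)}$. If there are two, Proposition \ref{prop:div} bounds it by $x^{o(1)}(Mx^{3\vt/2}+x^{1-\nu_1})$. Both bounds suffice, by \eqref{eq:nu}.
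\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\kappa<1$ and $\delta<1/4$, then \eqref{eq:conds} holds at $\vt=1/2$ for large $\ell$, and hence for some $\vt>1/2$. For the second claim we may enlarge the level, so assume $1/2<\vt<(17-3\kappa)/30$, and take $\ell=3$. The first inequality of \eqref{eq:conds} is the upper bound on $\vt$. The second holds since $\vt-\sigma>(11-9\kappa)/30\ge1/3$ and $\delta\le1/18$. The third holds since $1/18+17/20<1$.
\end{proof}

\section{Preliminary dispersion method lemmas}\label{sec:prelim}

We adopt the hypotheses of Proposition \ref{prop:II}, and may assume $G\ll D$. Put
\[
\eta=\frac\eps{10\ell},\qquad E=DQ,\qquad R=TS,\qquad V=\frac{MN^2}E,\qquad F_0=\frac M{ETR}.
\]
Conditions \eqref{eq:c2} and \eqref{eq:c3} give
\begin{equation}\label{eq:key}
\frac{x^\alpha DNS}{QG}+GS^{2\ell}\le x^{1-\eps+o(1)}F_0^\ell.
\end{equation}
The first term is $\gg xN/E\ge x^{1+\eps}$. Hence
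\begin{equation}\label{eq:sizes}
F_0\ge x^{3\eta},\qquad ER\ll x^{-3\eta}M,\qquad N\gg x^\eps.
\end{equation}

Let $c_r=\sum_{ts=r}\rho_t\gamma_s$, with $t\sim T$ and $s\sim S$. We write $a=a_d$ and $b=b_d$. From now on $d\in\mathcal D$, $q\sim Q$, $R<r\le4R$, and the variables $q,t,r$ are coprime to $ad$. Given $d,q$, define periodic functions of $m$ by
\[
H_1(m)=\sum_rc_r\sum_{n\sim N}\beta_n\1_{mn\equiv a\ (qr)}\1_{mn\equiv b\ (d)},\qquad H_0(m)=\sum_rc_r\sum_{n\sim N}\beta_n\frac{\1_{(mn,dqr)=1}}{\varphi(dqr)}.
\]
The sum in Proposition \ref{prop:II} is at most $\sum_{d,q}\sum_{m\sim M}|\xi_m|\,|H_1(m)-H_0(m)|$.

For each $d$ there are $x^{o(1)}$ values $m\mid a$. For these, the terms of $H_1$ with $mn=a$ contribute $x^{o(1)}ER$ in total. The remaining terms of $H_1$, and those of $H_0$, contribute $x^{o(1)}N$. Both amounts are $O(x^{1-\eta})$. By Cauchy--Schwarz, it therefore suffices to show that
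\begin{equation}\label{eq:disp}
\sum_{d,q}\ \sum_{m\sim M,\ m\nmid a}|H_1(m)-H_0(m)|^2\ll V\LL^{-A}
\end{equation}
for every $A$. For $i,j\in\{0,1\}$ let
\[
\mathcal R_{ij}=\sum_{d,q}\Big(\sum_{m\sim M,\ m\nmid a}H_i(m)\overline{H_j(m)}-M\langle H_i\overline{H_j}\rangle\Big).
\]
The left side of \eqref{eq:disp} equals $M\sum_{d,q}\langle|H_1-H_0|^2\rangle+\mathcal R_{11}-\mathcal R_{10}-\mathcal R_{01}+\mathcal R_{00}$.

\begin{lemma}[Main term]\label{lem:mean}
For every $A$ we have $M\sum_{d,q}\langle|H_1-H_0|^2\rangle\ll V\LL^{-A}$.
\end{lemma}
\begin{proof}
Let $B_k(\psi)$ be the sum in \eqref{eq:SW}. Expand $H_1-H_0$ in nonprincipal characters modulo $dqr$. Characters induced by different primitive characters are orthogonal, so
\[
\langle|H_1-H_0|^2\rangle\le\sum_{v>1}\ \sums_{\psi\ (v)}\Big(\sum_{r:\ v\mid dqr}\frac{\tau(r)\,|B_{dqr/v}(\psi)|}{\varphi(dqr)}\Big)^2.
\]
Apply Cauchy--Schwarz in $r$, using $\sum_{r:\,v\mid dqr}\tau(r)^2/\varphi(dqr)\ll\LL^{O(1)}\tau(v)^2/[dq,v]$. Writing $dqr=vk$, we obtain
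\[
\sum_{d,q}\langle|H_1-H_0|^2\rangle\ll\LL^{O(1)}\sum_{k\le x}\frac{\tau(k)^2}k\sum_{1<v\le x}\frac{\tau(v)^4}{v\max(E,v)}\ \sums_{\psi\ (v)}|B_k(\psi)|^2.
\]
For $v\le\LL^B$ we use \eqref{eq:SW}. For $v\sim K\ge\LL^B$, the large sieve gives
\[
\sum_{v\sim K}\frac1v\ \sums_{\psi\ (v)}|B_k(\psi)|^2\ll(K+N/K)N\LL^{O(1)}.
\]
By orthogonality, the same sum weighted by $\tau(v)^8$ is $\ll(K+N)N\LL^{O(1)}$. So by Cauchy--Schwarz, with weight $\tau(v)^4$ it is $\ll(K+\sqrt{KN}+N/\sqrt K)N\LL^{O(1)}$. Dividing by $\max(E,K)$ leaves
\[
\ll\frac{N^2}E\Big(\sqrt{E/N}+\LL^{-B/2}\Big)\LL^{O(1)}.
\]
The lemma follows from \eqref{eq:c1} on taking $B$ large.
\end{proof}

\begin{lemma}[Cross terms]\label{lem:cross}
We have $\mathcal R_{10},\mathcal R_{01},\mathcal R_{00}\ll x^{-\eta}V$.
\end{lemma}
\begin{proof}
Expand $H_i\overline{H_0}$. There are $O(R^2N^2)$ terms, each with a coefficient $\ll x^{o(1)}/ER$. Each restricts $m$ by at most one congruence and a coprimality condition. By M\"obius inversion, the number of such $m\sim M$ with $m\nmid a$ is $M$ times their density, up to $x^{o(1)}$. Summing over $d,q$ gives $x^{o(1)}RN^2=x^{o(1)}V\cdot ER/M$. Now use \eqref{eq:sizes}.
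\end{proof}

\section{Well-factorable dispersion estimates}\label{sec:disp}

Together with Lemmas \ref{lem:mean} and \ref{lem:cross}, the next lemma gives \eqref{eq:disp}, and so proves Proposition \ref{prop:II}.

\begin{lemma}
We have $\mathcal R_{11}\ll x^{-\eta+o(1)}V$.
\end{lemma}
\begin{proof}
\emph{Step 1: Decomposition into progressions.} Expand $|H_1|^2$, writing the first copy of $r$ as $ts$. Let $\mathcal T$ be the set of tuples $(d,q,t,r,n_1,n_2,m)$ in the given ranges such that $m\nmid a$ and
\begin{equation}\label{eq:system}
mn_1\equiv mn_2\equiv b\Mod d,\qquad qt\mid mn_1-a,\qquad qr\mid mn_2-a.
\end{equation}
The remaining condition is $s\mid u$, where $u=(mn_1-a)/qt$.

Any solution of \eqref{eq:system} has $(mn_1,dqt)=(mn_2,dqr)=1$ and $n_1\equiv n_2\Mod{dq}$. To count $\mathcal T$, first choose $d$ and $n_1$. There are then $O(M/D)$ choices of $m$, and $x^{o(1)}$ choices of $q,t$, since $mn_1\ne a$. Finally there are $O(N/E)$ choices of $n_2$, and $x^{o(1)}$ choices of $r$. Thus
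\begin{equation}\label{eq:T}
\#\mathcal T\ll x^{o(1)}V.
\end{equation}

Fix the first six coordinates. If \eqref{eq:system} is soluble, its solutions $m\in\mathbb Z$ form one class modulo $L=dq[t,r]$, which we call a \emph{progression}. It gives $M/L+O(x^{o(1)})\gg F_0$ elements of $\mathcal T$. So there are at most $x^{o(1)}V/F_0$ progressions.

Along a progression, $u$ increases in steps of $C_0=dn_1r/(t,r)$, so $g=(u,C_0)$ is constant. Write
\[
u=gU,\qquad C_0=gC,\qquad s_g=s/(s,g).
\]
Then $s\mid u$ if and only if $s_g\mid U$. This event has density $\1_{(s_g,C)=1}/s_g$ in the progression. Put
\[
P=\sum_{\substack{s\sim S\\(s,ad)=1}}\gamma_s\1_{(s_g,C)=1}\Big(\1_{s_g\mid U}-\frac1{s_g}\Big).
\]
We have $\sum_{s\sim S}1/s_g\ll\tau(g)$, and so $P\ll x^{o(1)}$ whenever $u\ne0$. Replacing $M/L$ by the number of terms in each progression, we find
\begin{equation}\label{eq:R11}
\mathcal R_{11}=\sum_{\mathcal T}\rho_t\overline{c_r}\,\beta_{n_1}\overline{\beta_{n_2}}\,P+O\big(x^{o(1)}V/F_0\big).
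\end{equation}

\emph{Step 2: Large common factors.} Call a tuple \emph{exceptional} if
\[
n_1=n_2,\qquad\text{or}\qquad(a,n_1)>x^\eta,\qquad\text{or}\qquad(ut,r)>x^\eta.
\]
Each condition depends only on the progression, since $r\mid tC_0$.

We repeat the count that gave \eqref{eq:T}. The first condition saves a factor $N/E\ge x^\eps$. The second leaves $x^{-\eta+o(1)}N$ choices of $n_1$. Under the third, the divisor $v=(ut,r)$ of $mn_1-a$ satisfies $n_2\equiv n_1\Mod{dqv}$, which leaves $O(x^{-\eta}N/E)$ choices of $n_2\ne n_1$. So the exceptional tuples contribute $\ll x^{-\eta+o(1)}V$ to \eqref{eq:R11}.

Now consider a nonexceptional progression. On it $u$ never vanishes, since $u=0$ would give $(a,n_1)=n_1>x^\eta$. As $(u,n_1)$ divides $a$, we have
\begin{equation}\label{eq:gcd}
(u,n_1r)\le x^{2\eta},\qquad(t,r)\le x^\eta.
\end{equation}
Since $(d,n_1r)=1$, we may write $g=g_0g_1$, where $g_0=(u,d)=(a-b,d)\sim G$ and $g_1\le x^{2\eta}$.

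\emph{Step 3: Averaging along a progression.} If $(s,d)=1$ then $s_g=s_{g_1}$. M\"obius inversion of the condition $(s,ad)=1$ now gives $P=\sum_{k\mid ad}\mu(k)f_{k,g_1}(U,C)$, where
\[
f_{k,g_1}(U,C)=\sum_{s\sim S,\ k\mid s}\gamma_s\1_{(s_{g_1},C)=1}\Big(\1_{s_{g_1}\mid U}-\frac1{s_{g_1}}\Big).
\]
Grouping terms by the value of $s_{g_1}$, this has the form \eqref{eq:Z}. The new coefficients are supported on $[1,2S]$, are bounded by $\tau(g_1)$, and depend only on $k$ and $g_1$. Let $Z_{k,g_1}$ be the corresponding average, with $F=\lfloor x^{-\eta}F_0\rfloor$.

Shifting the sum of $P$ over a progression by $j\le F$ terms changes it by at most $x^{o(1)}F$. Averaging over $j$, we may replace $P$ by
\[
\sum_{k\mid ad}\mu(k)Z_{k,g_1}(U,C)
\]
in the nonexceptional part of \eqref{eq:R11}. The total cost is $x^{o(1)}FV/F_0\le x^{-\eta+o(1)}V$.

Suppose $k>x^{3\eta}$. Then $k'=k/(k,g_1)>x^\eta$ divides every $s_{g_1}$ that occurs. At most $F/k'+1$ values $j\le F$ have $k'\mid U+jC$, and $\sum_{s\sim S,\,k\mid s}1/s_{g_1}\ll g_1/k$. Hence $Z_{k,g_1}(U,C)\ll x^{-\eta+o(1)}$.

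Let $\mathcal B$ be the set of pairs $(U,C)$ that arise from nonexceptional tuples and satisfy $|Z_{k,g_1}(U,C)|>x^{-\eta}$ for some $k\le x^{3\eta}$ and $g_1\le x^{2\eta}$. We have shown that
\begin{equation}\label{eq:R11B}
\mathcal R_{11}\ll x^{o(1)}\Big(x^{-\eta}V+\#\{\text{nonexceptional tuples with }(U,C)\in\mathcal B\}\Big).
\end{equation}
These pairs have $0<|U|\ll x^\alpha/QTG$ and $C\ll DNR/G$. Theorem \ref{thm:moment} and \eqref{eq:key} give
\begin{equation}\label{eq:B}
\#\mathcal B\ll\frac{x^{(2\ell+5)\eta+o(1)}}{F^\ell}\Big(\frac{x^\alpha DNS}{QG^2}+S^{2\ell}\Big)\ll\frac{x^{1-\eps+(3\ell+5)\eta+o(1)}}G.
\end{equation}

\emph{Step 4: Recovering a tuple from $(U,C)$.} Fix $(U,C)$, and choose the values of
\[
g_0\sim G,\qquad g_1\le x^{2\eta},\qquad t_0=(t,r)\le x^\eta,\qquad j=\frac{n_1-n_2}{dq}\ne0.
\]
There are $O(Gx^{3\eta}N/E)$ choices. They determine $u=g_0g_1U$ and $dn_1r=g_0g_1t_0C$. This leaves $x^{o(1)}$ choices of $d,n_1,r$, and then $a=a_d$ is known.

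Dividing the identity $n_2(mn_1-a)-n_1(mn_2-a)=a(n_1-n_2)$ by $q$ gives
\[
u\cdot n_2t\equiv ajd\Mod{n_1r}.
\]
Since $n_2t\ll n_1r$, \eqref{eq:gcd} leaves $O(x^{2\eta})$ values of $n_2t$. Each gives $x^{o(1)}$ choices of $n_2$ and $t$. Then $q=(n_1-n_2)/jd$ and $m=(uqt+a)/n_1$ are determined.

So each pair arises from at most $Gx^{5\eta+o(1)}N/E$ nonexceptional tuples. By \eqref{eq:B}, the count in \eqref{eq:R11B} is $\ll x^{-\eps+(3\ell+10)\eta+o(1)}V$. This is $O(x^{-\eta}V)$, because $\eps=10\ell\eta$ and $\ell\ge2$.
\end{proof}

\section{Bounds for twin primes and Goldbach representations}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
We have $\kappa<1/6$, so we may take $1/2<\vt<(5-3\kappa)/9$. Sift the set $\{|p-a|:p\le x,\ p\equiv b\Mod d\}$ by the primes below $z=x^{(\vt-\delta)/2}$ that do not divide $ad$. We use Iwaniec's upper bound linear sieve of level $z^2$; see \cite{Iw} or \cite[Chapter 12]{Opera}. Its weights are a sum of $O_\eps(1)$ well-factorable sequences $\lambda^{(j)}$, which do not depend on $a,b,d$. With Mertens' theorem, it gives
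\[
\pi_a(x;d,b)\le\frac{2+O(\eps)}{\vt-\delta}\cdot\frac{\Pi_{ad}(x)}{\varphi(d)}+\sum_j\Big|\sum_{(q,ad)=1}\lambda_q^{(j)}E(x;q,a;d,b)\Big|+O(z).
\]
By Theorem \ref{thm:main}(i), the sum over $j$ is at most $x^{1-\delta}\LL^{-3}$ for all $a,b$, unless $d$ lies in a set of size $O(x^\delta\LL^{-A})$. Finally, $\vt-\delta$ may be taken arbitrarily close to $(8-3\alpha-15\delta)/9$.
\end{proof}

\section{Large sieve for rationals}

We use the following result, which is \cite[Theorem 1.2]{Y} summed over dyadic ranges. Its proof uses only Dirichlet characters and their $L$-functions.

\begin{theorem}[Young]\label{thm:Young}
Let $K,W\ge1$. Let $c(U,C)$ be supported on coprime positive integers with $UC\le W$. Then
\[
\sum_{r\le K}\ \sums_{h\ (r)}\Big|\sum_{(UC,r)=1}c(U,C)\,e\Big(\frac{hU\overline C}r\Big)\Big|^2\ll_\eps(K^2+W)^{1+\eps}\sum|c(U,C)|^2.
\]
\end{theorem}

We need the dual form, without the condition $(U,r)=1$. For $w=(U,C)$, and $y=h/r\in\mathbb Q/\mathbb Z$ in lowest terms, put $r(y)=r$ and $e_w(y)=\1_{(C,r)=1}\,e(hU\overline C/r)$.

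\begin{lemma}\label{lem:dual}
For any complex numbers $b(y)$,
\[
\sum_{w\in\mathcal W(X,Y)}\Big|\sum_{r(y)\le K}b(y)e_w(y)\Big|^2\ll_\eps(XY+K^2)^{1+\eps}\sum_y|b(y)|^2.
\]
\end{lemma}
\begin{proof}
By symmetry we may assume $U>0$. By duality it suffices to bound $\sum_y|\sum_wc(w)e_w(y)|^2$. Sort the inner sum by $g=(U,r)$, and apply Cauchy--Schwarz over the divisors $g$ of $r$.

Write $U=gU'$ and $r=gr'$. Since $(g,C)=1$, the conditions on $w$ become $(U'C,r')=1$, and the phase becomes $e(hU'\overline C/r')$. Each class modulo $r'$ has $g$ lifts modulo $r$. So Theorem \ref{thm:Young} bounds the sum by
\[
(XY+K^2)^\eps\sum_gg\Big(\frac{K^2}{g^2}+\frac{XY}g\Big)\sum_{w:\ g\mid U}|c(w)|^2.
\]
The divisor bound completes the proof.
\end{proof}

\section{Moments of divisor sums}

The next inequality is due to Montgomery and Vaughan; see \cite{MV} for squarefree moduli. We include a proof for general moduli.

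\begin{lemma}\label{lem:MV}
Let $g_1,\dots,g_k$ be functions on $\mathbb Z$ with periods $r_1,\dots,r_k$. Suppose that, for each prime $p$, the largest of the valuations $v_p(r_i)$ is attained at least twice. Then
\[
\big\langle|g_1\cdots g_k|\big\rangle\le\frac1{[r_1,\dots,r_k]}\prod_{i=1}^k\big(r_i\langle|g_i|^2\rangle\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Suppose first that the $r_i$ are powers of one prime, with $r_1=r_2$ the largest. Apply Cauchy--Schwarz to $g_1g_2$, and use $\sup|g_i|^2\le r_i\langle|g_i|^2\rangle$ for $i\ge3$.

In general, use the Chinese remainder theorem to average over one prime component at a time. Each step replaces every $g_i$ by its root mean square in that component. This preserves $\langle|g_i|^2\rangle$, and the constants from the different primes multiply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Let $J(y)=F^{-1}\sum_{j=1}^Fe(jy)$. Expanding $\1_{s\mid U+jC}$ in additive characters gives
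\[
Z(w)=\sum_{\substack{s\le S\\(s,C)=1}}\frac{\gamma_s}s\sum_{\substack{y\ne0\\r(y)\mid s}}J(y)e_w(y).
\]
On fractions with denominator coprime to $C$, the map $e_w$ is a character. Raise the last display to the power $\ell$, and remove the condition $(s_1\cdots s_\ell,C)=1$ by M\"obius inversion. This gives
\[
Z(w)^\ell=\sum_{k\mid C}\mu(k)\sum_{r(y)\le S^\ell}b_k(y)e_w(y),\qquad b_k(y)=\sum_{\substack{s_1,\dots,s_\ell\le S\\k\mid s_1\cdots s_\ell}}\ \sum_{\substack{y_1+\dots+y_\ell=y\\y_i\ne0,\ r(y_i)\mid s_i}}\ \prod_{i=1}^\ell\frac{\gamma_{s_i}J(y_i)}{s_i}.
\]
Summing over $k$ and then over the $s_i$, we get
\[
\sum_k|b_k(y)|\ll S^\eps B(y),\qquad\text{where}\quad B(y):=\sum_{\substack{y_1+\dots+y_\ell=y\\1<r(y_i)\le S}}\ \prod_{i=1}^\ell\frac{|J(y_i)|}{r(y_i)}.
\]
Cauchy--Schwarz over $k\mid C$, followed by Lemma \ref{lem:dual} for each $k$, yields
\begin{equation}\label{eq:last}
\sum_{w\in\mathcal W(X,Y)}|Z(w)|^{2\ell}\ll(XY+S^{2\ell})^{1+\eps}\sum_yB(y)^2.
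\end{equation}

Define $g_r(n)=r^{-1}\sum_{r(y)=r}|J(y)|\,e(ny)$. Since $|J|$ is even, Parseval's identity gives
\[
\sum_yB(y)^2=\sum_{1<r_1,\dots,r_{2\ell}\le S}\langle g_{r_1}\cdots g_{r_{2\ell}}\rangle.
\]
For $r>1$ we have
\[
r^2\langle|g_r|^2\rangle\le\sum_{h=1}^{r-1}|J(h/r)|^2=\frac r{F^2}\,\#\{j,j'\le F:\ j\equiv j'\Mod r\}-1\le\frac rF.
\]
If some prime attains its largest valuation at only one $r_i$, then reduced fractions with these denominators cannot sum to an integer, and the mean value vanishes. Otherwise Lemma \ref{lem:MV} bounds it by $F^{-\ell}/[r_1,\dots,r_{2\ell}]$. Therefore
\[
\sum_yB(y)^2\le F^{-\ell}\sum_{n\le S^{2\ell}}\frac{\tau(n)^{2\ell}}n\ll S^\eps F^{-\ell}.
\]
Inserting this into \eqref{eq:last} proves Theorem \ref{thm:moment}, and with it Theorems \ref{thm:main} and \ref{thm:pairs}.
\end{proof}

\end{document}
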